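\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Len}{\mathbf{Len}}
\newcommand{\LI}{\mathbf{LI}}
\newcommand{\ST}{\mathbf{ST}}
\newcommand{\PF}{\mathbf{PF}}
\newcommand{\SF}{\mathbf{SF}}
\newcommand{\LB}{\mathbf{LB}}

\title[Sliding window space classes of regular languages]{A short proof of the sliding window space classification of regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganardi, Hucke and Lohrey determined how much memory a randomized algorithm needs to decide whether the last $n$ symbols of a stream form a word of a fixed regular language. The answer is of order $1$, $\log\log n$, $\log n$ or $n$, and each bound corresponds to a Boolean algebra of languages. They gave two further classifications for algorithms that may fail at a small fraction of the time instants.

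We give short, self-contained proofs of all three theorems. Words are cut into blocks in such a way that every nonempty sequence of blocks is syntactically equivalent to a single block. Every boundary between two space classes is then described by a variant of one pattern. If the pattern is absent, the required Boolean combination can be written down directly. If it is present, it supplies the hard streams.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{sliding window algorithm} reads a stream symbol by symbol and must, after each symbol, answer a question about the $n$ most recent ones. The model goes back to Datar, Gionis, Indyk and Motwani \cite{DGIM02}. The basic problem is to decide which questions can be answered with much less memory than it takes to store the window.

For membership in a regular language this problem is solved. The deterministic space complexity is constant, logarithmic or linear \cite{GHL16}, and the three classes have language theoretic descriptions \cite{GHKLM18}. Ganardi, Hucke and Lohrey \cite{GHL18} showed that randomization adds exactly one class, with space $\log\log n$ (Theorem~\ref{thm:four} below). They also classified the regular languages for randomized and for deterministic algorithms with an arbitrarily small \emph{failure ratio} (Theorems~\ref{thm:two} and~\ref{thm:three}). Theorem~\ref{thm:four} is presented again in Ganardi's thesis \cite{Gan19} and in the journal article \cite{GHLMS25}, which first develops the deterministic theory and then turns to randomization.

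Most of the work lies in showing that a language outside a given class has witness words that make it hard. For Theorem~\ref{thm:four}, the proof in \cite{GHL18} imports one family of witnesses from the deterministic theory. It obtains two more from separate analyses of automata, and then applies lower bounds for three communication problems. The other two theorems need, in addition, idempotently well-behaved automata, a closure property under concatenation, a promise version of the index problem and a lower bound for threshold counters.

In this paper we prove the three theorems without these tools. We choose a block length $d$ such that every nonempty product of blocks is equivalent to one block in the syntactic congruence $\sim$. This removes all need to adjust lengths by pumping. A \emph{switch} consists of a word $u$ and blocks $x,y$ such that $xu \sim u$ and exactly one of $u$ and $yu$ is in the language. Then:
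\begin{enumerate}[(i)]
\item a switch forces space $\log\log n$;
\item a switch with $zyu \sim yu$ for some block $z$ forces space $\log n$;
\item a switch with $zyu \sim u$ for some block $z$ forces space $n$.
\end{enumerate}
The main point is the converse, Proposition~\ref{prop:structure}. If the respective kind of switch is missing, then membership of a word can be read off from its suffixes, and a few lines give the Boolean combination. For the theorems on failure ratios one adds the single condition that $uv \sim u$ for some block $v$. No earlier result on sliding windows and no communication lower bound is assumed. Beyond basic automata theory and probability we use only Chebyshev's estimate for primes and textbook properties of entropy.

Several ingredients are not ours. Switches are normal forms of the witness words in \cite{GHL16,GHL18}, and our hard streams are modelled on the ones used there. The syntactic monoid already appears in \cite{GHL16}. Our algorithms are those of \cite{GHL18}, with the Bernoulli algorithm recast as random restarting; counting with a random prime and a probabilistic clock goes back to Freivalds \cite{Fre82}. The block length is the stability index known from circuit complexity \cite{Str94}. Recording the set of classes met by the suffixes of a word is Staiger--Wagner acceptance, which Jahn, Kufleitner and Lauser \cite{JKL12} relate to Boolean combinations of one-sided ideals. The two counting arguments in the lower bounds follow Rabin \cite{Rab63} and Nayak \cite{Nay99}. Our contribution is the uniform structural argument of Propositions~\ref{prop:structure} and~\ref{prop:anchored}, together with a shorter treatment of failure ratios.

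\section{Preliminaries}

We fix a finite alphabet $\Sigma$ and write $\varepsilon$ for the empty word. Logarithms have base two, and $[i,j]$ is the set of integers from $i$ to $j$. A language is \emph{prefix-free} (\emph{suffix-free}) if none of its words is a proper prefix (suffix) of another one. We need the following classes.
\begin{itemize}
\item $\Len$: regular languages in which membership depends only on the length.
\item $\ST$: Boolean combinations of languages $\Sigma^* w$ with $w \in \Sigma^*$.
\item $\PF$ and $\SF$: regular prefix-free and regular suffix-free languages.
\item $\LI$: the regular left ideals, i.e., the languages $\Sigma^* K$ with $K$ regular.
\item $\LB$: the languages $\Sigma^* K$ with $K \in \PF \cap \SF$.
\end{itemize}
Angle brackets denote the Boolean closure. Every finite language is in $\langle \ST,\Len\rangle$, because $\{w\} = \Sigma^* w \cap \Sigma^{|w|}$. For $K \in \PF$ we have $\Sigma^* K \in \LB$, because $K \setminus \Sigma^+ K$ is in $\PF\cap\SF$ and generates the same left ideal.

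The \emph{syntactic congruence} of a language $K$ relates $u$ and $v$ if $sut \in K \Leftrightarrow svt \in K$ for all words $s,t$. We write $[u]$ for the \emph{class} of $u$. The language $K$ is a union of classes. If $K$ is regular, then there are finitely many classes and each of them is regular.

\section{Randomized sliding window algorithms}

We use the model of \cite{GHL18}. Fix a padding symbol $\square \in \Sigma$. The \emph{window} $\last_n(w)$ of a stream $w$ is the suffix of length $n$ of $\square^n w$. A \emph{randomized sliding window algorithm (SWA)} is a sequence $\R = (R_n)_{n \ge 0}$ of probabilistic finite automata. Each $R_n$ has an initial distribution, transition probabilities and a set of accepting states. The SWA is \emph{deterministic} if all these probabilities are $0$ or $1$. Its \emph{space complexity} is $f(\R,n) = \log |Q_n|$, where $Q_n$ is the state set of $R_n$. (In \cite{GHL18} one measures the longest binary code of a reachable state. For an optimal encoding the two measures differ by at most one.)

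Let $L$ be a language. On a stream $a_1 \cdots a_m$, the automaton $R_n$ \emph{fails} at the instant $t \in [0,m]$ if its answer to the question ``$\last_n(a_1\cdots a_t) \in L$?'' is wrong with probability greater than $1/3$. We call $\R$ a SWA for $L$ \emph{with failure ratio $\phi$} if, for all $n$ and all streams of length $m \ge n$, the automaton $R_n$ fails at no more than $\phi(m+1)$ instants. If no failure ratio is mentioned, it is zero. In that case the error probability is at most $1/3$ after every stream.

Storing the window solves the problem exactly in space $\bigO(n)$. Hence upper bounds may ignore finitely many window sizes. We also use \emph{amplification}: a majority vote of independent copies turns an error bound $\eps<1/2$ into any error bound $\eps'>0$, and the number of copies depends only on $\eps$ and $\eps'$.

\begin{lemma}\label{lem:boolean}
Let $L$ be a Boolean combination of $L_1,\dots,L_k$, and let $\R_i$ be a SWA for $L_i$ with failure ratio $\phi_i$. Then $L$ has a SWA with failure ratio $\sum_i \phi_i$ and space $\bigO(\sum_i f(\R_i,n))$, which is deterministic if all $\R_i$ are.
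\end{lemma}

\begin{proof}
Amplify each $\R_i$ from $1/3$ to $1/(3k)$, run them in parallel and combine the answers. By the union bound, the result fails only where some $\R_i$ fails.
\end{proof}

\section{Main results}

The following theorems are Theorems 4.1--4.3 of \cite{GHL18}. In all of them $L \subseteq \Sigma^*$ is regular.

\begin{theorem}\label{thm:four}
For failure ratio zero the following holds.
\begin{enumerate}
\item If $L \in \langle \ST,\Len\rangle$, then $L$ has a deterministic SWA with space $\bigO(1)$.
\item Otherwise no randomized SWA for $L$ has space $o(\log\log n)$.
\item If $L \in \langle \ST,\SF,\Len\rangle$, then $L$ has a randomized SWA with space $\bigO(\log\log n)$.
\item Otherwise no randomized SWA for $L$ has space $o(\log n)$.
\item If $L \in \langle \LI,\Len\rangle$, then $L$ has a deterministic SWA with space $\bigO(\log n)$.
\item Otherwise no randomized SWA for $L$ has space $o(n)$.
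\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
For randomized SWAs with non-zero failure ratio the following holds.
\begin{enumerate}
\item If $L \in \langle \LI,\PF,\Len\rangle$, then space $\bigO(1)$ suffices for every failure ratio $\phi>0$.
\item Otherwise there is a failure ratio $\phi>0$ for which space $o(n)$ does not suffice.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:three}
For deterministic SWAs with non-zero failure ratio the following holds.
\begin{enumerate}
\item If $L \in \langle \LB,\PF,\SF,\Len\rangle$, then space $\bigO(1)$ suffices for every failure ratio $\phi>0$.
\item Otherwise there is a failure ratio $\phi>0$ for which space $o(\log n)$ does not suffice.
\item If $L \in \langle \LI,\PF,\Len\rangle$, then space $\bigO(\log n)$ suffices for every failure ratio $\phi>0$.
\item Otherwise there is a failure ratio $\phi>0$ for which space $o(n)$ does not suffice.
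\end{enumerate}
\end{theorem}

The whole proof of Theorem~\ref{thm:four} is in Sections~\ref{sec:upper-zero} and~\ref{sec:witness}--\ref{sec:lower-zero}. Sections~\ref{sec:upper-fail} and~\ref{sec:lower-fail} add what is needed for the other two theorems.

\section{Upper bounds}

By Lemma~\ref{lem:boolean} it is enough to treat the generators of each class. In this section $K$ is a regular language with $N$ syntactic classes. We describe each algorithm as running on the padded stream, which starts with $\square^n$. Formally, the initial distribution of $R_n$ is the distribution reached after this padding.

\subsection{Algorithms with failure ratio zero}\label{sec:upper-zero}

For a language in $\Len$ the answer depends only on $n$, and for $\Sigma^* v$ it suffices to store the last $|v|$ symbols. This proves Theorem~\ref{thm:four}(1).

Let $\ell(w)$ be the length of the shortest suffix of $w$ that lies in $K$, or $\infty$ if there is none. Let $|w| \ge n$. If $K \in \LI$, then $\last_n(w)\in K$ if and only if $\ell(w) \le n$. If $K \in \SF$, then $\last_n(w)\in K$ if and only if $\ell(w) = n$.

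\begin{lemma}\label{lem:table}
For $p \ge 1$, each of the values $\min(\ell(w),p)$ and $\ell(w) \bmod p$ can be maintained by a deterministic automaton with $(p+1)^N$ states. Here $\infty \bmod p = \infty$.
\end{lemma}

\begin{proof}
For each class $[v]$ let $\ell_{[v]}(w)$ be the length of the shortest suffix $s$ of $w$ with $sv \in K$, or $\infty$ if there is none. Thus $\ell = \ell_{[\varepsilon]}$. If $v \in K$, then $\ell_{[v]}$ is constantly $0$. Otherwise
\[
\ell_{[v]}(\varepsilon) = \infty \qquad\text{and}\qquad \ell_{[v]}(wa) = 1 + \ell_{[av]}(w) \quad \text{for } a\in\Sigma .
\]
This recursion can be evaluated with all $N$ values capped at $p$, or reduced modulo $p$.
\end{proof}

Capping at $p = n+1$ handles $K\in\LI$ in space $\bigO(\log n)$ and proves Theorem~\ref{thm:four}(5).

To run an automaton with \emph{restart rate} $\beta \in (0,1)$ means to return it to its initial state after each symbol, independently with probability $\beta$. After a stream $w$ it has then effectively read a random suffix $w'$ of $w$, where $\Pr[|w'| \ge k] = (1-\beta)^k$ for $k \le |w|$. With the convention $(1-\beta)^\infty = 0$ we get:
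\begin{equation}\label{eq:restart}
\ell(w') \text{ is finite with probability } (1-\beta)^{\ell(w)}, \text{ and in that case } \ell(w')=\ell(w).
\end{equation}
The next proposition gives Theorem~\ref{thm:four}(3).

\begin{proposition}
Every $K \in \SF$ has a randomized SWA with space $\bigO(\log\log n)$.
\end{proposition}

\begin{proof}
Choose $p$ uniformly among the first $3\lceil \log 3n\rceil$ primes and keep it for the whole run. The $k$-th prime is $\bigO(k \log k)$ by Chebyshev's estimate \cite{HW}, so $p = \bigO(\log^2 n)$. Run the automaton for $\ell \bmod p$ with restart rate $1/(3n)$, and accept if its value is $n \bmod p$. This takes space $\bigO(\log\log n)$. We apply \eqref{eq:restart} with $\ell = \ell(w)$.
\begin{itemize}
\item If $\ell = n$, we accept with probability $(1-\frac1{3n})^n \ge 2/3$.
\item If $\ell \ge 4n$, we accept with probability at most $(1-\frac1{3n})^{4n} \le e^{-4/3} < 1/3$.
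\item Otherwise $0 < |\ell-n| < 3n$, so $\ell - n$ has at most $\log 3n$ prime divisors. We accept only if $p$ is one of them, which has probability at most $1/3$. \qedhere
\end{itemize}
\end{proof}

\subsection{Algorithms with small non-zero failure ratio}\label{sec:upper-fail}

Together with Section~\ref{sec:upper-zero}, the following proposition yields Theorem~\ref{thm:two}(1) and Theorem~\ref{thm:three}(1),(3).

\begin{proposition}
Let $\phi>0$. Every language in $\SF \cup \PF \cup \LB$ has a deterministic SWA, and every language in $\LI$ has a randomized SWA, with failure ratio $\phi$ and space $\bigO(1)$.
\end{proposition}

\begin{proof}
Write the padded stream as $a_{-n+1}\cdots a_0 a_1 \cdots a_m$ with $m \ge n\ge 1$, and put $w(s,t] = a_{s+1}\cdots a_t$. Split $[0,m]$ into at most $4(m+1)/n$ intervals of at most $\lceil n/2\rceil$ instants each. If an algorithm fails at most $F$ times per interval, then its failure ratio is at most $4F/n$. So it suffices to achieve $F \le \phi n/4$ for large $n$.

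Fix an interval with first instant $c$. For $t$ in this interval, let $\sigma(t)$ be the largest $s \le c$ with $w(s,t] \in K$, if there is one. Since $w(s,t] = w(s,c]\,w(c,t]$, the value $\sigma(t)$ depends only on the class of $w(c,t]$. Hence \emph{$\sigma$ takes at most $N$ values}. Note also that $t-s \ge n/2$ implies $s \le c$.

\smallskip\noindent
\emph{Case 1: $K \in \SF$.} Always reject. If this is wrong at $t$, then the window is the only word of $K$ that ends at $t$, so $t=\sigma(t)+n$. Thus $F \le N$.

\smallskip\noindent
\emph{Case 2: $K$ or $\Sigma^* K$ with $K \in \PF$.} Here $\sigma$ is injective, so it is defined for at most $N$ instants. For the language $K$, always reject. For $\Sigma^* K$, run a deterministic finite automaton for $\Sigma^* K$ on the whole padded stream. Either algorithm is wrong at $t$ only if a word of $K$ of length at least $n$ ends at $t$, and then $\sigma(t)$ is defined. Thus $F \le N$.

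\smallskip\noindent
\emph{Case 3: $K \in \LI$.} Let $0<\eta\le 1/2$. Run a deterministic finite automaton for $K$ with the restart rate $\beta$ given by $(1-\beta)^n = 1/2$. By \eqref{eq:restart} it accepts at $t$ with probability $2^{-\ell/n}$, where $\ell = \ell(w(-n,t])$. If $|\ell-n| > \eta n$, its error probability is below $\max(1-2^{\eta-1},\,2^{-\eta-1}) < 1/2$. Amplify this bound to $1/3$, using a number of copies that depends only on $\eta$. The result can fail at $t$ only if $|\ell - n| \le \eta n$. Then $\ell \ge n/2$ and $\sigma(t) = t-\ell$, so $t$ is within distance $\eta n$ of $\sigma(t)+n$. Thus $F \le N(2\eta n+1)$, which is small enough if $\eta < \phi/(8N)$.
\end{proof}

\section{Lower bounds}

From now on $L$ is a regular language, $\chi$ is its characteristic function, $\sim$ is its syntactic congruence, and $N$ is the number of classes. We first extract witness words from the assumption that $L$ is outside a class, and then turn them into hard streams.

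\subsection{Construction of the witness words}\label{sec:witness}

The sets of classes form a finite monoid under elementwise multiplication. In this monoid the set $T = \{[a] : a \in \Sigma\}$ has an idempotent power $T^d$ with $d \ge 1$. Put $B = \Sigma^d$ and call its elements \emph{blocks}. Since $T^{kd} = T^d$ for all $k \ge 1$,
\begin{equation}\label{eq:block}
\text{every word in $B^+$ is equivalent to a block.}
\end{equation}
We call $u$ a \emph{block suffix} of $w$ if $w \in B^* u$. If $\Lambda_r$ is the set of words whose length is $r$ modulo $d$, then for every language $V$,
\begin{equation}\label{eq:ideal}
B^* V = \bigcup_{0 \le r<d} \big( \Lambda_r \cap \Sigma^*(V \cap \Lambda_r) \big).
\end{equation}
Hence $B^*V$ is in $\langle \ST,\Len\rangle$ if $V$ is finite, in $\langle \LB,\Len\rangle$ if $V \in \PF$, and in $\langle \LI,\Len\rangle$ if $V$ is regular.

\begin{definition}
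A \emph{switch} is a triple $(u,x,y) \in \Sigma^* \times B \times B$ with $xu \sim u$ and $\chi(yu) \ne \chi(u)$. It is \emph{lasting} if $zyu \sim yu$ for some block $z$, and \emph{reversible} if $zyu \sim u$ for some block $z$.
\end{definition}

For example, let $\Sigma=\{a,b\}$. For the languages $ab^*$, $\Sigma^*a\Sigma^*$ and $a\Sigma^*$ we can take $d=2$, and $(b,bb,ab)$ is a switch for each of them. With $z=bb$ it is lasting for the second language and reversible for the third.

Let $E = \{u : xu \sim u \text{ for some } x \in B\}$, which is a union of classes. Let $S(w)$ be the set of classes of the block suffixes of $w$.

\begin{lemma}\label{lem:basic}
Let $u,w \in \Sigma^*$.
\begin{enumerate}[(a)]
\item Every class outside $E$ is suffix-free. Hence $w$ has at most $N$ suffixes outside $E$.
\item If $u \in E$ is a block suffix of $w$ and $\chi(u) \ne \chi(w)$, then there is a switch $(u,x,y)$. If also $w \in E$, then there is a lasting one.
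\item If $S(u) = S(w)$ and $\chi(u) \ne \chi(w)$, then there is a reversible switch $(u,x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $tu \sim u$ with $t \ne \varepsilon$, then $t^d u \sim u$ and $t^d \in B^+$. So $u \in E$ by \eqref{eq:block}.

(b) We have $w \in B^+u$, so $w \sim yu$ for a block $y$ by \eqref{eq:block}. The block $x$ exists because $u \in E$. If $w \in E$, then $yu \in E$, which says that the switch is lasting.

(c) From $[u] \in S(w)$ and $[w] \in S(u)$ we get $w \sim yu$ and $u \sim zw$ with $y,z \in B^*$. Both are nonempty since $u \not\sim w$, so by \eqref{eq:block} we may take them to be blocks. Then $zyu \sim u$, and any block $x \sim zy$ completes the switch.
\end{proof}

\begin{proposition}\label{prop:structure}
The following implications hold.
\begin{enumerate}[(i)]
\item If there is no switch, then $L \in \langle \ST,\Len\rangle$.
\item If there is no lasting switch, then $L \in \langle \ST,\SF,\Len\rangle$.
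\item If there is no reversible switch, then $L \in \langle \LI,\Len\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ consist of the words in $E$ that have no proper block suffix in $E$. By Lemma~\ref{lem:basic}(a), every word of length at least $(N+1)d$ has a proper block suffix in $E$. So $U$ is finite and $B^*U = B^*E$ is cofinite. By \eqref{eq:ideal}, the language
\[
K = B^*(U \cap L)
\]
is in $\langle \ST,\Len\rangle$. A word $w \in B^*E$ has exactly one block suffix $u \in U$, and $w \in K$ if and only if $u \in L$. Let $D$ be the symmetric difference of $L$ and $K$. It is regular, and $L$ is a Boolean combination of $K$ and $D$.

(i) By Lemma~\ref{lem:basic}(b), $D$ is disjoint from $B^*E$. So $D$ is finite.

(ii) By Lemma~\ref{lem:basic}(b), $D$ is disjoint from $E$. So $D$ is the union of the finitely many languages $D \cap C \in \SF$, where $C$ is a class outside $E$.

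(iii) By Lemma~\ref{lem:basic}(c), $\chi(w)$ depends only on $S(w)$. A class $C$ belongs to $S(w)$ if and only if $w \in B^*C$. So $L$ is a Boolean combination of the languages $B^*C$, which are in $\langle \LI,\Len\rangle$ by \eqref{eq:ideal}.
\end{proof}

\subsection{An entropy bound}

Let $H$ denote Shannon entropy and $h$ the binary entropy function; see \cite{CT06}. The following lemma is the classical case of an argument of Nayak \cite{Nay99}.

\begin{lemma}\label{lem:entropy}
Let $\alpha = \alpha_1\cdots\alpha_k$ be uniform in $\{0,1\}^k$, and let $X$ be a random variable with values in a finite set $Q$. Suppose that each $\alpha_i$ can be guessed from $X$, the bits $\alpha_1,\dots,\alpha_{i-1}$ and fresh randomness, with error probability $\eps_i$. If the average of the $\eps_i$ is at most $\eps<1/2$, then $\log|Q| \ge (1-h(\eps))\,k$.
\end{lemma}

\begin{proof}
The chain rule, Fano's inequality for a bit, and the fact that $h$ is concave and increases on the real interval from $0$ to $1/2$ give
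\[
k - \log|Q| \le H(\alpha \mid X) = \sum_{i=1}^k H(\alpha_i \mid X,\alpha_1,\dots,\alpha_{i-1}) \le \sum_{i=1}^k h(\eps_i) \le k\,h(\eps). \qedhere
\]
\end{proof}

\subsection{Lower bounds for failure ratio zero}\label{sec:lower-zero}

Let $\R$ be a randomized SWA for $L$. In each of the three cases below we bound $|Q_n|$ from below for infinitely many $n$.

\subsubsection{Linear lower bound}\label{sec:linear}

Let $L \notin \langle \LI,\Len\rangle$. Proposition~\ref{prop:structure} gives a switch $(u,x,y)$ and a block $z$ with $zyu \sim u$. Put $g_0 = xx$ and $g_1 = zy$, so that $g_0u \sim g_1u \sim u$. For $k \ge 1$ let $n = (2k-1)d+|u|$, and let $X$ be the state of $R_n$ after
\[
w_\alpha = g_{\alpha_1}\cdots g_{\alpha_k},
\]
where $\alpha$ is uniform in $\{0,1\}^k$. To guess $\alpha_i$, continue the run from $X$ with $g_0^{i-1}u$. The window then consists of the second block of $g_{\alpha_i}$, followed by $k-1$ words from $\{g_0,g_1\}$ and by $u$. It is equivalent to $u$ if $\alpha_i = 0$ and to $yu$ if $\alpha_i = 1$. So the answer of $R_n$ reveals $\alpha_i$ with error at most $1/3$. Lemma~\ref{lem:entropy} gives $\log|Q_n| = \Omega(k) = \Omega(n)$, which proves Theorem~\ref{thm:four}(6).

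\subsubsection{Logarithmic lower bound}

Let $L \notin \langle \ST,\SF,\Len\rangle$. Now there are a switch $(u,x,y)$ and a block $z$ with $zyu \sim yu$. Let $m = 2^k$ and $n = md+|u|$. For $r,s \in [0,m-1]$ we have
\[
\last_n(z^m y x^r\, x^{m-s}u) =
\begin{cases}
x^m u \sim u & \text{if } r \ge s,\\
z^{s-r-1}\,y\,x^{m-s+r}u \sim yu & \text{if } r<s.
\end{cases}
\]
Let $r$ have the uniformly random binary expansion $\alpha_1\cdots\alpha_k$, most significant bit first, and let $X$ be the state after $z^m y x^r$. We use the standard reduction to a comparison (cf.\ \cite{MNSW98}). Given $\alpha_1,\dots,\alpha_{i-1}$, let $s$ have the $k$-bit expansion $\alpha_1\cdots\alpha_{i-1}10\cdots0$. Then $r \ge s$ if and only if $\alpha_i = 1$. So continuing from $X$ with $x^{m-s}u$ reveals $\alpha_i$ with error at most $1/3$. Lemma~\ref{lem:entropy} gives $\log|Q_n| = \Omega(k) = \Omega(\log n)$, which proves Theorem~\ref{thm:four}(4).

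\subsubsection{Doubly logarithmic lower bound}

Let $L \notin \langle \ST,\Len\rangle$, and take any switch $(u,x,y)$. Let $m \ge 2$, $n = md+|u|$ and $q = |Q_n|$. For $i \in [0,m-1]$ let $\mu_i$ be the state distribution after $yx^i$. If $i<j$, then appending $x^{m-1-i}u$ to $yx^i$ and to $yx^j$ produces the windows $yx^{m-1}u \sim yu$ and $x^mu \sim u$. The two acceptance probabilities therefore differ by at least $1/3$. Hence $\mu_i$ and $\mu_j$ differ by at least $1/(3q)$ at some state.

It follows that the $\mu_i$ remain distinct when all entries are rounded down to multiples of $1/(3q)$; this is Rabin's argument \cite{Rab63}. Thus $m \le (3q+1)^q \le 2^{2q^2}$ and $\log q = \Omega(\log\log n)$. This proves Theorem~\ref{thm:four}(2) and completes the proof of Theorem~\ref{thm:four}.

\subsection{Lower bounds for small non-zero failure ratio}\label{sec:lower-fail}

A bound on the failure ratio is only useful if many queries lie on one stream. So we want to be able to keep reading after $u$ without changing its class. Let
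\[
I = \{u : uv \sim u \text{ for some } v \in B\},
\]
and call a switch $(u,x,y)$ \emph{anchored} if $u \in I$. The set $I$ is a left ideal and a union of classes. By the mirror image of Lemma~\ref{lem:basic}(a), every class outside $I$ is prefix-free.

\begin{proposition}\label{prop:anchored}
The following implications hold.
\begin{enumerate}[(i)]
\item If no reversible switch is anchored, then $L \in \langle \LI,\PF,\Len\rangle$.
\item If no lasting switch is anchored, then $L \in \langle \LB,\PF,\SF,\Len\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $K$ be the set of all $w$ such that $S(w) = S(u)$ for some $u \in L \cap I$. It is a Boolean combination of the languages $B^*C$ for classes $C$, so $K\in\langle \LI,\Len\rangle$. By Lemma~\ref{lem:basic}(c), $L$ and $K$ agree on $I$. Their symmetric difference is therefore a finite union of languages in $\PF$.

(ii) Let $U$ be the regular set of words in $E \cap I$ that have no proper block suffix in $E \cap I$, and let $K = B^*(U \cap L)$. Each word in $E \cap I$ has exactly one block suffix in $U$. So $L$ and $K$ agree on $E \cap I$ by Lemma~\ref{lem:basic}(b), and their symmetric difference is a finite union of languages in $\PF \cup \SF$.

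It remains to show $K \in \langle \LB,\Len\rangle$. Let $tu \in U$ with $|t| = (N+1)d$. Deleting $1,\dots,N+1$ blocks from the front gives $N+1$ proper block suffixes, all of which end in $u$. By Lemma~\ref{lem:basic}(a) one of them is in $E$, and hence not in $I$. Since $I$ is a left ideal, $u \notin I$. Thus, apart from finitely many words, $U$ is covered by the finitely many prefix-free languages $tC$, where $|t| = (N+1)d$ and $C$ is a class outside $I$. So $U \cap L$ is a finite union of languages in $\PF$, and \eqref{eq:ideal} applies.
\end{proof}

In both remaining bounds, $\R$ is a SWA for $L$ with failure ratio $\phi = 1/(50d)$.

\subsubsection{Linear lower bound}

Let $L \notin \langle \LI,\PF,\Len\rangle$. Take a reversible switch $(u,x,y)$ and a block $v$ with $uv \sim u$. Define $n$, $w_\alpha$ and $X$ as in Section~\ref{sec:linear}, with $k \ge |u|$. This time we guess $\alpha_i$ by continuing with $uv^{2(i-1)}$. This word has the same length as $g_0^{i-1}u$ and is also equivalent to $u$. So the correct answer again determines $\alpha_i$.

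For fixed $\alpha$, the $k$ queries are distinct instants of the stream $w_\alpha u v^{2k-2}$. This stream has length at least $n$ and at most $5kd$ instants, so $R_n$ fails at no more than $k/10$ of them. The average error is therefore at most $\frac13+\frac1{10}<\frac12$, and Lemma~\ref{lem:entropy} gives $\log|Q_n| = \Omega(n)$. This proves Theorem~\ref{thm:two}(2), and with it Theorem~\ref{thm:three}(4).

\subsubsection{Deterministic logarithmic lower bound}

Let $L \notin \langle \LB,\PF,\SF,\Len\rangle$, and let $\R$ be deterministic. Take a switch $(u,x,y)$ and blocks $z,v$ with $zyu \sim yu$ and $uv \sim u$. Let $m > |u|$ be even and $n = md+|u|$. For $0 \le j<m$ we have
\begin{align*}
\last_n(x^m u v^j) &= x^{m-j}uv^j \sim u, \\
\last_n(z^{m-1}yuv^j) &= z^{m-1-j}yuv^j \sim yu .
\end{align*}
For $j \ge 2m$ both windows equal $\last_n(v^{2m})$. Hence, for one of the two words $s \in \{x^mu,\, z^{m-1}yu\}$, the correct answers after $sv^j$ and $sv^{j'}$ differ whenever $j<m$ and $j' \ge 2m$.

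Suppose that $|Q_n| \le m/2$. From $j = m/2$ on, the states reached after $sv^j$ repeat with a period of at most $m/2$. Let $p \in [2m,3m]$ be a multiple of this period. For each $j \in [m/2,m-1]$ the algorithm gives the same answer after $sv^j$ and after $sv^{j+p}$, so one of the two answers is wrong. This makes at least $m/2$ failures among the at most $7md$ instants of $sv^{4m}$, contradicting $\phi = 1/(50d)$. Hence $|Q_n| > m/2$, which proves Theorem~\ref{thm:three}(2).

\end{document}
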